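\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newcommand{\pf}{\par\noindent{\bf Proof. }}
\newcommand{\epf}{\par\nopagebreak\hfill{\Large $\diamond$}\par}
\newcommand{\claim}[2]{\medskip\par\noindent{\sc Claim #1. }{\it #2}\smallskip\par}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cH{\mathcal H}
\def\PP{\mathbf P}\def\CC{\mathbf C}\def\QQ{\mathbf Q}\def\ZZ{\mathbf Z}\def\RR{\mathbf R}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ch}{ch}
\title{Brieskorn's theorem for Moishezon fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
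\begin{document}
\maketitle

\section*{Introduction}

A compact complex manifold is called {\sf Moishezon} if it is bimeromorphic to a projective variety. Such a manifold has a Hodge decomposition and a big line bundle. But that line bundle may have negative degree on some curves, even when $b_2=1$, so Kodaira vanishing and Mori's bound on the degree of rational curves are no longer available.

By Hirzebruch--Kodaira \cite{HK} and Yau \cite{Ya}, a K\"ahler manifold homeomorphic to $\PP^n$ is $\PP^n$. Brieskorn \cite{Br} proved the analogue for the smooth quadric $Q^n$, $n\geq 3$, provided in even dimension that the canonical class is not ample. There Riemann--Roch determines the first Chern class, and Kodaira vanishing produces the sections which embed the manifold; see also \cite{KO}. Koll\'ar \cite{Ko} and Nakamura \cite{Na1}, \cite{Na2} extended both theorems to Moishezon threefolds, and Nakamura \cite{Na3} raised the problem in higher dimension. He proved that a Moishezon fourfold homeomorphic to $Q^4$ is a quadric if a generator of its Picard group has at least five independent sections.

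We remove the hypothesis on sections.

\bigskip\noindent{\bf Theorem 1} {\it Let $X$ be a Moishezon manifold homeomorphic to $Q^4$. If $X$ is not of general type, then $X$ is biholomorphic to $Q^4$.}
\bigskip

\noindent Thus Brieskorn's theorem holds for Moishezon fourfolds. The proviso is the one he makes for K\"ahler manifolds, and we do not remove it. In the remaining case neither generator of $\Pic X$ has a section, so one section is enough in Nakamura's theorem.

The obstacle in dimension four is the group $H^2(X,L)$, where $L$ is the big generator. It prevents one from reading $h^0(X,L)$ off Riemann--Roch. We apply Riemann--Roch to the Atiyah bundle instead. This gives a bundle of rank six with $c_1=c_2=0$ which surjects onto $L$, and we show that this bundle is trivial. The model is the characterization of $\PP^n$ through flatness of the canonical extension, \cite{GKP}. The Bogomolov--Gieseker inequality for big classes is due to Iwai--Jinnouchi--Zhang \cite{IJZ}, and its equality case for nef and big classes to Jinnouchi \cite{Ji}. Our class is not nef, and we prove the equality case that we need by Fujita approximation.

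The semistability of the rank six bundle comes from the following result, which needs no assumption on the higher Chern classes. Stability is defined in Section 1.

\bigskip\noindent{\bf Theorem 2} {\it Let $X$ be a simply connected Moishezon fourfold with $H^2(X,\ZZ)\cong\ZZ$, and let $L$ be the big generator of $\Pic X$. If $-K_X\sim4L$, then $T_X$ is stable.}
\bigskip

\noindent A destabilizing subsheaf is a foliation with algebraic leaves, by Campana--P\u aun \cite{CP}. We study it through the log leaves of Araujo--Druel \cite{AD}, in the spirit of \cite{Wa} and \cite{ADK}. Mori's bound survives on surfaces, and this controls leaves of dimension at most two. For leaves of dimension three we take rational curves on a surface in the singular set, and deform them out of that surface into an invariant hypersurface.

\section{Preliminary results}

We follow the notation of \cite{KM}, and regard Moishezon spaces as proper algebraic spaces over $\CC$, \cite{Ar}. In Sections 1--3, $X$ is a simply connected Moishezon manifold of dimension $n\geq3$ with $H^2(X,\ZZ)\cong\ZZ$. By Hodge theory $H^1(\cO_X)=H^2(\cO_X)=H^0(\Omega^1_X)=0$, and $\Pic X\cong\ZZ$.

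A {\sf model} is a smooth projective variety $Z$ with a birational morphism $\mu:Z\to X$. We often omit pull backs. Let $L$ be the generator of $\Pic X$ which has an effective positive multiple.

\begin{Definition}
The {\sf degree} $d(D)$ of a $\QQ$-divisor $D$ on a model is defined by $\mu_*D\sim_{\QQ}d(D)L$. The degree of a torsion free sheaf, on $X$ or on a model, is the degree of its determinant. Slope, stability and semistability refer to this degree, unless a polarization is named.
\end{Definition}

If $A$ is ample on $Z$, the negativity lemma \cite[3.39]{KM} gives
\begin{equation}\label{big}
d(A)\,\mu^*L\sim_{\QQ}A+G,\qquad G\geq0\ \text{ exceptional}.
\end{equation}
So $L$ is big, its restriction to a subvariety through a general point is big, and every nonzero effective divisor on $X$ has positive degree. On each model $d$ is nonnegative on effective divisors, that is, it is a movable curve class. Saturated subsheaves on $X$ and on a model correspond to each other, with the same degree.

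\begin{Lemma}\label{van}
$H^q(X,\Omega^p_X\otimes L^{-j})=0$ for $j\geq1$, $q\leq1$ and $p+q<n$.
\end{Lemma}
\pf Take a model whose exceptional locus $R$ is a simple normal crossing divisor. By (\ref{big}) there is an exceptional $\QQ$-divisor $G\geq0$ such that $A=j\mu^*L-G$ is ample. The logarithmic Akizuki--Nakano theorem for an ample $\QQ$-divisor with fractional part supported on $R$, \cite{AMPW}, says that
$$H^q\big(Z,\Omega^p_Z(\log R)\otimes\cO_Z(-\lceil A\rceil)\big)=0\quad\text{for }p+q<n.$$
Since $-\lceil A\rceil=-j\mu^*L+\lfloor G\rfloor$, restriction from $X$ to $X\setminus\mu(R)$ factors through this group. That restriction is injective on $H^0$ and $H^1$, because $\mu(R)$ has codimension at least two.
\epf

Let $\cF\subset T_X$ be a foliation of rank $p$ and degree $k$. It is given by a section $\eta$ of $\wedge^pT_X\otimes L^{-k}$, or equivalently by a twisted $(n-p)$-form $\omega$. Their zero set $\Sing\cF$ has codimension at least two. Let $F$ be an invariant subvariety of dimension $p$, and $D$ an invariant divisor not containing $F$. Then
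\begin{equation}\label{meet}
F\cap D\subset\Sing\cF,
\end{equation}
since the leaf through a regular point of $F\cap D$ would lie in both.

The next lemma is essentially in \cite{ADK} and \cite{AD}. It is local, so projectivity plays no role.

\begin{Lemma}\label{pfaff}
Let $F\subset X$ be a subvariety of dimension $p$, with normalization $F^\nu$. Let $\eta\neq0$ be a section of $(\wedge^pT_X\otimes L^{-k})_{|F}$ which is tangent to $F$ at the general point.
\begin{itemize}
\item[i)] $\eta$ defines a divisor $\Delta\geq0$ with $K_{F^\nu}+\Delta\sim-kL$. Every prime divisor of $F^\nu$ lying over the zero set of $\eta$ occurs in $\Delta$.
\item[ii)] Let $g:Y\to F^\nu$ be projective and birational, with $K_Y$ $\QQ$-Cartier and $g$-nef. Then $\eta$ defines $\Delta_Y\geq0$ with $K_Y+\Delta_Y\sim-kL$, and $g^{-1}(\Supp\Delta)\subset\Supp\Delta_Y$.
\end{itemize}
\end{Lemma}
\pf Let $\Delta$ be the divisor of $\eta$, seen as a rational section of $-K_{F^\nu}-kL$. Fix a prime divisor $B$ of $F^\nu$. Near a general point of $B$ choose coordinates $t,g_1,\dots,g_{p-1}$, where $B=\{t=0\}$ and the $g_i$ are functions on $X$. Write $\eta=a\,\partial_t\wedge\partial_{g_1}\wedge\dots\wedge\partial_{g_{p-1}}$. Then $u\mapsto\eta(du\wedge dg_1\wedge\dots\wedge dg_{p-1})$ is a derivation of $\cO_F$, equal to $a\partial_t$. By \cite{Se} it extends to the normalization, so $a$ is regular.

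Suppose that $a_{|B}\neq0$. Take $u\in\cO_F$ of finite order $e\geq1$ along $B$. Then $(a\partial_t)^eu$ is a value of $\eta$ which does not vanish on $B$. This proves i). In ii) the divisor $-\Delta_Y$ is $g$-nef and $g_*\Delta_Y=\Delta$, so \cite[3.39]{KM} applies.
\epf

Let $X^\circ$ be the complement of the zero section in $L^{-1}$, and let $E$ be the Euler vector field. Suppose that $\omega$ has values in $L^w$ with $w\neq0$, and put $q=n-p+1$. On $X^\circ$ we regard $\omega$ as an ordinary $(q-1)$-form of weight $w$, with $\iota_E\omega=0$. Set $\theta=d\omega$, so that $\iota_E\theta=w\omega$. We need the following form of the Kupka phenomenon, \cite{Ku}.

\begin{Lemma}\label{kupka}
Let $\tilde x\in X^\circ$ satisfy $\omega(\tilde x)=0$ and $\theta(\tilde x)\neq0$. There is a submersion $y:(X^\circ,\tilde x)\to(\CC^q,0)$ with $\theta=dy_1\wedge\dots\wedge dy_q$. The field $E$ projects to a vector field $\bar E$ on $(\CC^q,0)$, which vanishes at $0$ and whose linear part has trace $w$. On a local section of $X^\circ\to X$ through $\tilde x$, the map $y$ is a submersion and $\cF$ is the pull back of the foliation generated by $\bar E$.
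\end{Lemma}
\pf Off $\Sing\cF$ we have locally $\omega=f\,dt_1\wedge\dots\wedge dt_{q-1}$. So $\theta$ is closed and decomposable, and this gives $y$. The Lie derivative of $\theta$ along $E$ is $w\theta$. Hence $E$ preserves $\ker\theta$, and projects to a field of divergence $w$. The rest follows from $\iota_E\theta=w\omega$, which shows in particular that $E(\tilde x)\in\ker\theta$.
\epf

\section{Bundles with vanishing Chern classes}

Put $v=\vol(L)>0$. Pushing sections forward gives $\vol(D)\leq d(D)^nv$ for any $\QQ$-divisor $D$ on a model with $d(D)\geq0$. Call an ample $\QQ$-divisor $H$ on a model {\sf $\epsilon$-good} if $H^n\geq(1-\epsilon)d(H)^nv$. The first lemma is a variant of the orthogonality estimate of \cite{BDPP}.

\begin{Lemma}\label{orth}
Let $H$ be $\epsilon$-good, with $d(H)=1$ and $0<\epsilon<1$. Let $M$ be a nef $\QQ$-divisor on a model dominating that of $H$. Then
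$$|H^{n-1}\cdot M-v\,d(M)|\leq c_n\sqrt\epsilon\;v\,d(M),$$
where $c_n$ depends only on $n$.
\end{Lemma}
\pf If $d(M)=0$, then $(H+tM)^n\leq v$ for all $t>0$, so $H^{n-1}\cdot M=0$. Otherwise we may assume $d(M)=1$. For $0<t<1$,
$$(1+t)^nv\geq(H+tM)^n\geq H^n+nt\,H^{n-1}\cdot M,$$
$$(1-t)^nv\geq\vol(H-tM)\geq H^n-nt\,H^{n-1}\cdot M,$$
the last step being Siu's inequality \cite[2.2.15]{La}. Take $t=\sqrt\epsilon$.
\epf

\begin{Lemma}\label{open}
Let $\cG$ be a stable vector bundle of degree $0$ on a model $Z$. For small $\epsilon$, the pull back of $\cG$ is slope stable with respect to every $\epsilon$-good $H$ on every model dominating $Z$.
\end{Lemma}
\pf Choose $A$ ample on $Z$ such that all the bundles $\wedge^s\cG^*\otimes A$ are globally generated. Normalize $d(H)=1$ and put $\epsilon'=c_n\sqrt\epsilon$.

Let $\cF$ be a nonzero proper saturated subsheaf of the pull back of $\cG$, of rank $s$. Then $d(\cF)\leq-1$. The map $\wedge^s\cG^*\otimes A\to\det\cF^{-1}\otimes A$ is surjective in codimension one. On a higher model its image is a globally generated line bundle $M=A-\det\cF-G$, with $G\geq0$ exceptional. So $d(M)=d(A)-d(\cF)$, and Lemma \ref{orth} gives
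$$H^{n-1}\cdot\det\cF\leq H^{n-1}\cdot(A-M)\leq v\big(2\epsilon'd(A)+(1-\epsilon')d(\cF)\big).$$
For small $\epsilon$ this is at most $-v/2$, whatever $\cF$ is. Writing $\det\cG$ as a difference of ample divisors, we see from Lemma \ref{orth} that $H^{n-1}\cdot\det\cG$ tends to $0$ with $\epsilon$.
\epf

\begin{Lemma}\label{neg}
Let $\xi_1,\dots,\xi_m$ be $\QQ$-divisors of degree $0$ on a model $Z$, not all numerically trivial, and let $r_i>0$. For every $\epsilon>0$ there is an $\epsilon$-good $H$, on a model dominating $Z$, with $\sum r_i\,\xi_i^2\cdot H^{n-2}<0$.
\end{Lemma}
\pf By Fujita approximation \cite[11.4.4]{La} there are ample $\QQ$-divisors $P_k$ on models over $Z$, with $L-P_k$ $\QQ$-effective and $P_k^n\to v$. Fix $A$ ample on $Z$ with $A-L$ ample. Then $A-P_k$ is pseudoeffective. So the intersection numbers of powers of $P_k$ with fixed classes on $Z$ are bounded, and after passing to a subsequence they converge.

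For $0\leq j\leq n-2$ define a symmetric form on $N^1(Z)_{\RR}\oplus\RR P$ by
$$q_j(x,y)=\lim_k\;x\cdot y\cdot P_k^j\cdot A^{n-2-j},$$
where the symbol $P$ is replaced by $P_k$. By the Hodge index theorem $q_j$ has at most one positive eigenvalue. Moreover $q_j(P,P)\geq v$. Hence $q_j$ is negative semidefinite on $P^\perp$, and an isotropic vector of $P^\perp$ lies in the kernel of $q_j$.

Let $J$ be the largest $j$ such that some $q_j(\xi_i,\cdot)$ is nonzero on $N^1(Z)_{\RR}$. It exists because $q_0$ is nondegenerate there. We have $q_J(\xi_i,P)=0$ for all $i$. For $J=n-2$ this follows from Lemma \ref{orth} and $d(\xi_i)=0$; for $J<n-2$ the number equals $q_{J+1}(\xi_i,A)$. Therefore $\sum r_iq_j(\xi_i,\xi_i)$ is negative for $j=J$, and it is zero for $j>J$. It follows that
$$\lim_k\sum_ir_i\,\xi_i^2\cdot(P_k+\delta A)^{n-2}=\sum_j\binom{n-2}{j}\delta^{n-2-j}\sum_ir_iq_j(\xi_i,\xi_i)$$
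is negative for small $\delta>0$. Take $H=P_k+\delta A$, with $\delta$ small and then $k$ large.
\epf

\begin{Proposition}\label{flat}
A semistable vector bundle $\cU$ on $X$ with $c_1(\cU)=0$ and $c_2(\cU)=0$ in $H^*(X,\QQ)$ is trivial.
\end{Proposition}
\pf Take a Jordan--H\"older filtration. On a suitable model it becomes a filtration by subbundles, whose quotients $\cG_i$ are stable of degree $0$. Let $r_i$ be their ranks, and put $\xi_i=c_1(\cG_i)/r_i$ and $\Delta_i=2r_ic_2(\cG_i)-(r_i-1)c_1(\cG_i)^2$. Since $\ch_2(\cU)=0$,
\begin{equation}\label{disc}
\sum r_i\,\xi_i^2=\sum\Delta_i/r_i .
\end{equation}
Let $H$ be $\epsilon$-good, with $\epsilon$ small. By Lemma \ref{open} all the $\cG_i$ are $H$-stable, so $\Delta_i\cdot H^{n-2}\geq0$ by the Bogomolov--Gieseker inequality. Lemma \ref{neg} now forces $\xi_i\equiv0$ for all $i$, and then (\ref{disc}) gives $\Delta_i\cdot H^{n-2}=0$. By \cite{UY} each $\cG_i$ is unitary flat.

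Models are simply connected and have $H^1(\cO)=0$. So the $\cG_i$ are trivial, and so is the pull back of $\cU$. Conclude by the projection formula.
\epf

\section{Stability of the tangent bundle}

In this section $n=4$ and $-K_X\sim4L$, so $T_X$ has slope $1$. Suppose that $T_X$ is not stable. Among the saturated subsheaves of maximal slope take one, $\cF$, of minimal rank. It is stable, and its rank $p$ and degree $k$ satisfy
$$1\leq p\leq3,\qquad k\geq p.$$
We use the theory of slopes for a movable class on a model, \cite[\S2]{CP}. The sheaf $\wedge^2\cF$ is semistable of slope $2k/p$, while subsheaves of $T_X/\cF$ have slope at most $k/p$. So $\cF$ is closed under the Lie bracket. A foliation whose minimal slope for some movable class is positive has algebraic leaves, and their closures are rationally connected, \cite[Theorem 1.1]{CP}. This applies to $\cF$.

\begin{Proposition}\label{low}
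The rank of $\cF$ is not $1$ or $2$.
\end{Proposition}
\pf Suppose $p\leq2$. Let $F$ be the closure of a general leaf, and write $K_{F^\nu}+\Delta\sim-kL$ as in Lemma \ref{pfaff}. The polar divisor $D$ of a nonconstant rational first integral is invariant and has positive degree. By (\ref{meet}), its pull back to $F^\nu$ is supported in $\Delta$.

Let $W$ be the minimal resolution of $F^\nu$, and $C$ a general member of a covering family of curves on $W$. Then $L\cdot C\geq1$. Hence $D\cdot C>0$, and $\Delta_W\cdot C\geq1$ by Lemma \ref{pfaff} ii). Thus
$$-K_W\cdot C=k\,L\cdot C+\Delta_W\cdot C\geq p+1.$$
A smooth rational surface other than $\PP^2$ has a ruling with $-K_W\cdot C=2$. So for both values of $p$ we find that $F^\nu=\PP^p$, $L_{|F^\nu}=\cO(1)$, $k=p$, and $\Delta$ is a hyperplane. In the notation of Lemma \ref{kupka}, $w=4-p$ and $q=w+1$.

Over a small open subset $T$ of the space of leaves we get a birational morphism $e:\PP^p\times T\to X$ with $e^*L=\cO(1)$. Choose homogeneous coordinates $h,u_1,\dots,u_p$ with $\Delta=\{h=0\}$, and lift $e$ to an equivariant map
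$$\tilde e:(\CC^{p+1}\setminus0)\times T\to X^\circ .$$

\claim{1}{After shrinking $T$, the form $\theta$ does not vanish at $\tilde e(0,u,t)$ for general $u$.}

Let $dt$ be a volume form on $T$. Let $\Omega$ be the volume form of weight $4$ on $X^\circ$ given by $K_X\sim-4L$. Write $\tilde e^*\omega=\varphi\,dt$ and $\tilde e^*\Omega=\psi\,dh\wedge du\wedge dt$. Here $\varphi$ and $\psi$ are homogeneous in $(h,u)$, of degrees $w$ and $w-1$.

Consider a prime divisor of $\PP^p\times T$, other than $\Delta\times T$, which dominates $T$. By Lemma \ref{pfaff} its general point is sent to a regular point of $\cF$. There $e$ maps the fibre isomorphically onto the leaf, and the local first integrals pull back to functions of $t$ alone, with generically nonzero Jacobian. So $\varphi$ and $\psi$ do not vanish on this divisor. After shrinking $T$ we have $\varphi=ah^w$ and $\psi=a'h^{w-1}$, with $a$ and $a'$ units on $T$. In particular
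\begin{equation}\label{theta}
\tilde e^*\theta=wa\,h^{w-1}dh\wedge dt .
\end{equation}
Define a $p$-vector field $\xi$ on $X^\circ$ by $\theta=\iota_\xi\Omega$. For $h\neq0$ we get
$$\xi\circ\tilde e=\pm(wa/a')\,\tilde e_*(\partial_{u_1}\wedge\dots\wedge\partial_{u_p}),$$
and by continuity this holds everywhere. The map $\Delta\to X$ is finite onto its image, so $u\mapsto\tilde e(0,u,t)$ is an immersion at a general $u$. This proves the claim.

\medskip
Apply Lemma \ref{kupka} at such a point $\tilde x=\tilde e(0,u_0,t_0)$, lying over $x\in X$. By (\ref{theta}), $y\circ\tilde e$ is a map $\Psi(h,t)$ which does not depend on $u$ and is generically \'etale. It sends $h\partial_h$ to $\bar E$. So the flow of $\bar E$ at time $2\pi\sqrt{-1}$ is the identity on an open set, hence near $0$. Averaging over the resulting circle action, we choose new coordinates $y$ in which
$$\bar E=\sum_{j=1}^qb_jy_j\partial_{y_j},\qquad b_j\in\ZZ,\qquad\sum b_j=w=q-1.$$
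Then $y_j\circ\Psi=h^{b_j}\phi_j(t)$ with $\phi_j\neq0$. So all $b_j\geq0$, and at least one of them is zero. Split $y=(y',y'')$, where $y'$ collects the coordinates of weight zero. These are holomorphic functions on $X$ near $x$. The map $\phi'=y'\circ\Psi$ depends only on $t$, and is generically a submersion.

Put $\Lambda_t=e(\Delta\times t)$. For $t$ near $t_0$, this irreducible variety of dimension $p-1$ contains the $(p-1)$-dimensional germ $\{y'=\phi'(t),\ y''=0\}$. So $\Lambda_t$ is not constant, and near $t_0$ it depends only on $\phi'(t)$. Use the Chow variety of a projective model of $\overline{\bigcup\Lambda_t}$ to choose a nonconstant rational function $\tau$ on $T$ which depends only on $\Lambda_t$. Moving $t_0$ slightly, we may assume that $\tau$ is regular and $\phi'$ is a submersion at $t_0$. Then $\tau$ is a holomorphic function of $\phi'$ near $t_0$.

Regard $\tau$ as a rational first integral on $X$. Near $x$ it is a holomorphic function of $y'$, so its polar divisor misses $x$. But this divisor pulls back to a nonzero divisor on $\PP^p\times t_0$ supported on $\Delta$. Hence it contains $\Lambda_{t_0}$, which contains $x$. This is a contradiction.
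\epf

\begin{Proposition}\label{high}
The rank of $\cF$ is not $3$.
\end{Proposition}
\pf Suppose $p=3$. Then $\omega\in H^0(\Omega^1_X\otimes L^{4-k})$. By Lemma \ref{van} and $H^0(\Omega_X^1)=0$ we have $k=3$, so $\omega$ has values in $L$. The space of leaves is a rational curve, again because $H^0(\Omega^1_X)=0$. So $\cF$ is given by a pencil $\langle s_0,s_1\rangle\subset H^0(L^m)$, without fixed components and with irreducible general member. We have
$$s_0\,ds_1-s_1\,ds_0=\sigma\,\omega$$
for some section $\sigma$. By (\ref{meet}) the base scheme $\Sigma$ lies in $\Sing\cF$. It has pure dimension two.

\claim{2}{$L$ is big on some component $S$ of $\Sigma$, and $S$ is uniruled.}

If $L$ is big on no component, then $h^0(\Sigma,L^j)=o(j^2)$. The two restriction sequences for the regular sequence $s_0,s_1$ then give $h^0(X,L^j)=o(j^4)$, which is false.

Let $F$ be a general member of the pencil, and let $B\subset F^\nu$ be a prime divisor over $S$. Lemma \ref{pfaff} gives $K_{F^\nu}+B\sim-3L-(\Delta-B)$ with $\Delta-B\geq0$, and $L$ is big on $F$. So $K+B$ is not pseudoeffective on a projective log resolution. Run a $(K+B)$-minimal model program there; it ends with a Mori fibre space.

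If $B$ is contracted on the way, it is uniruled. If $B$ survives and is not generically finite over the base, then by adjunction $K_B$ is negative on a covering family of curves, so $B$ is uniruled. Otherwise the general fibre is a conic meeting $B$ once. Then $B$ is birational to the base, which is rationally connected because $F$ is. The claim follows.

\medskip
Let $W$ be the minimal resolution of $S^\nu$. If $W=\PP^2$ let $C$ be a general line, and otherwise a general fibre of a ruling. Put
$$c=-K_W\cdot C\leq3,\qquad\ell=L\cdot C\geq1.$$
Let $\cH\subset\Hom(\PP^1,X)$ be the irreducible family of parametrizations of these curves.

\claim{3}{Any irreducible family $N\subset\Hom(\PP^1,S)$ through a general $f_0\in\cH$ has dimension at most $c+2$.}

This is clear if the members of $N$ do not cover $S$. Otherwise a general member lifts to a free curve $C_1$ on $W$, and $\dim N\leq-K_W\cdot C_1+2$. Let it degenerate to $f_0$ in a one parameter family. The limit cycle in $W$ is $C+\Gamma$, where $\Gamma\geq0$ is contracted in $S^\nu$. Since the resolution is minimal, $K_W\cdot\Gamma\geq0$. So $-K_W\cdot C_1\leq c$.

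\claim{4}{$\cH$ is contained in an irreducible family $M\subset\Hom(\PP^1,X)$ whose curves sweep out an invariant prime divisor $G$.}

Fix distinct points $u_0,\dots,u_\ell\in\PP^1$. On maps $f$ of degree $\ell$ impose the conditions
$$f^*\omega=0\ \text{ in }H^0(\PP^1,\Omega^1_{\PP^1}\otimes f^*L),\qquad s_0(f(u_i))=0\ \ (0\leq i\leq\ell).$$
These are $(\ell-1)+(\ell+1)=2\ell$ equations, and they hold on $\cH$. At each such $f$, the space $\Hom(\PP^1,X)$ has dimension at least $4\ell+4$, as in \cite{Mo}. Let $M$ be a component of the solution set which contains $\cH$. Then $\dim M\geq2\ell+4\geq6$. By Claim 3 the curves of $M$ sweep out a variety strictly larger than $S$.

For general $f\in M$ the function $(s_1/s_0)\circ f$ is a constant $t(f)$, since $f^*\omega=0$. Suppose that $t$ is not constant on $M$. Then for general $f$ we have $s_0\circ f\neq0$, and all the points $f(u_i)$ lie in $\Sigma$. Take $\zeta\in H^0(f^*T_X)$ tangent to $M$ with $dt(\zeta)\neq0$. Along $f$ we have $\sigma\,\omega(\zeta)=s_0^2\,dt(\zeta)$. So $\omega(\zeta)$ is a nonzero section of $\cO_{\PP^1}(\ell)$, and it vanishes at the $\ell+1$ points $u_i$. This is absurd. Hence all curves of $M$ lie in one member of the pencil, and they sweep out a component $G$ of it.

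\medskip
Write $K_{G^\nu}+\Delta\sim-3L$ as in Lemma \ref{pfaff}. Over the normalization of $M$ the curves lift to $G^\nu$. Choose there an irreducible family lying over $\cH$ and dominating it. Its curves sweep out a prime divisor $B\subset G^\nu$ over $S$. Let $\delta\geq1$ be the coefficient of $B$ in $\Delta$.

\claim{5}{$W=S^\nu=\PP^2$, $\ell=1$ and $\delta=1$.}

Run the minimal model program on a resolution of $G^\nu$, relative to $G^\nu$; over algebraic spaces this is provided by \cite{LM}. We obtain a projective birational morphism $g:Y\to G^\nu$, with $Y$ terminal and $\QQ$-factorial and $K_Y$ $g$-nef. Keep the name $B$ for the strict transform. Let $\tilde C\subset B$ be the lift of a general curve of the chosen family, and let $C'\subset Y$ be the lift of a general curve of $M$.

As in Claim 3, $C'$ degenerates to $\tilde C+\Gamma$, with $\Gamma\geq0$ contracted by $g$. The curves $C'$ cover $Y$, so
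$$K_Y\cdot\tilde C\leq K_Y\cdot C'\leq(K_Y+\Delta_Y)\cdot C'=-3\ell .$$
If $B\cdot\tilde C<0$, this gives $(K_Y+B)\cdot\tilde C<-3\ell$. If $B\cdot\tilde C\geq0$, then
$$(K_Y+B)\cdot\tilde C=-3\ell-(\Delta_Y-B)\cdot\tilde C\leq-3\ell,$$
because the curves $\tilde C$ cover $B$.

Let $W'$ be the minimal resolution of $B^\nu$. By adjunction $-K_{W'}\cdot\tilde C\geq-(K_Y+B)\cdot\tilde C$. The map $\PP^1\to W'$ moves in a family of dimension at least $-K_{W'}\cdot\tilde C+2$, and $W'\to S$ is generically finite. So Claim 3 gives
$$3\ell\leq-(K_Y+B)\cdot\tilde C\leq c\leq3.$$
Thus $c=3$, $\ell=1$, $B\cdot\tilde C\geq0$ and $(\Delta_Y-B)\cdot\tilde C=0$. In particular $\tilde C$ has degree zero on the other components of $\Delta_Y$. A member of the pencil not containing $G$ pulls back to a divisor of degree $m>0$ on $\tilde C$. By (\ref{meet}) and Lemma \ref{pfaff}, that divisor is supported in $\Delta_Y$. Hence $B\cdot\tilde C>0$, and therefore $\delta=1$.

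\medskip
Let $x$ be a general point of $S$. Choose functions $g_1,g_2$ on $X$ which vanish at $x$ and give coordinates on $S$. Contracting $\eta$ with $dg_1\wedge dg_2$ gives a vector field $\chi$. It generates the foliation induced on the smooth transversal surface $\{g_1=g_2=0\}$. Since $\delta=1$, the lift of $\chi$ to $G^\nu$ is a unit times $t\partial_t$, where $t$ is a local equation of $B$. Apply $\chi$ to a function on the transversal surface which vanishes at $x$ and has the least possible order in $t$. We find that the linear part of $\chi$ at $x$ has a nonzero eigenvalue.

The members of the pencil give infinitely many separatrices of $\chi$ through $x$. A reduced singularity has at most two, \cite[Chapter 1]{Bru}. So the ratio of the two eigenvalues is a positive rational number. In particular the trace is nonzero, that is, $d\omega(x)\neq0$.

Since $\omega$ vanishes on $S$, the form $d\omega$ is a well defined section of
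$$(\Omega^2_X\otimes L)_{|S}=(\wedge^2T_X\otimes L^{-3})_{|S},$$
and it vanishes exactly where $\theta$ does. By Lemma \ref{kupka} it is tangent to $S$ at the general point. On $S^\nu=\PP^2$ we have $K\sim-3L$. So Lemma \ref{pfaff} shows that $d\omega$ has only finitely many zeros on $S$.

A general line through $x$ therefore lifts to an equivariant map $\CC^2\setminus0\to X^\circ$ along which $\theta\neq0$, and which is tangent to the regular foliation $\ker\theta$. The normal bundle of this foliation pulls back to $\CC^2\setminus0$ with its flat Bott connection. As $\CC^2\setminus0$ is simply connected, the flat sections form a two-dimensional representation of $\CC^*$. In the coordinates of Lemma \ref{kupka} they are spanned by $\partial_{y_1}$ and $\partial_{y_2}$, and $E$ acts on them by minus the linear part of $\bar E$.

So the two eigenvalues of $\bar E$ are integers. Their sum is $w=1$, and their ratio is that of the eigenvalues of $\chi$, which is positive. This is impossible.
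\epf

Propositions \ref{low} and \ref{high} prove Theorem 2.

\section{Proof of the main Theorem}

Let $X$ be a Moishezon manifold homeomorphic to $Q=Q^4$, and let $L$ be the big generator of $\Pic X$. The odd Betti numbers vanish, $b_2=b_6=1$ and $b_4=2$. Since $L^2$ is a nonzero class of type $(2,2)$, Hodge symmetry gives $h^{p,q}=0$ for $p\neq q$. So $\chi(\cO_X)=1$, and the signature is $\sum(-1)^qh^{p,q}=2$. Hence the homeomorphism preserves the orientation, and $L^4=2$.

By \cite{No} the rational Pontryagin classes of $X$ are those of $Q$. Write $c_1(X)=2\lambda L$. As in \cite{HK} and \cite{Br}, Riemann--Roch gives
$$1=\int_Xe^{\lambda L}\hat A(X)=\frac{\lambda^2(\lambda^2-1)}{12},$$
so $\lambda=\pm2$. If $\lambda=-2$, then $K_X\sim4L$ and $X$ is of general type. In that case $h^{4,0}=0$ shows that $H^0(L)=0$, as asserted in the introduction. From now on $-K_X\sim4L$.

Consider the Atiyah extension of $L$,
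$$0\to\cO_X\to\cE\to T_X\to0 .$$
It does not split, since a line bundle with a holomorphic connection has degree zero on every curve. Put $\cV=\cE\otimes L^{-1}$.

\claim{6}{$H^1(X,\cV\otimes L^{-1})\neq0$.}

Since $L^{-2}$ is a square root of $K_X$, we have $\chi(\cE\otimes L^{-2})=\int\ch(\cE)\hat A(X)$. This involves only the rank and the Pontryagin classes, so it can be computed on $Q$. There $\cE$ has the class $6\cO(1)-\cO(2)$ in K-theory, and we get
$$\chi(\cE\otimes L^{-2})=6\chi(\cO_Q(-1))-\chi(\cO_Q)=-1.$$
The group $H^3(\cE\otimes L^{-2})$ is dual to $H^1(\cE^*\otimes L^{-2})$, which vanishes by Lemma \ref{van}. Hence $H^1(\cE\otimes L^{-2})\neq0$.

\medskip
So there is a nonsplit extension
\begin{equation}\label{ext}
0\to\cV\to\cU\to L\to0 .
\end{equation}
The classes $c_1(X)$ and $p_1(X)$ are those of $Q$. Therefore $\ch(\cV)=6-e^L$ in cohomological degrees at most four, and $c_1(\cU)=c_2(\cU)=0$.

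\claim{7}{Every nonzero subsheaf of $\cV$ has negative degree, and $\cU$ is semistable.}

Let $\cG\subset\cE$ be a saturated subsheaf of rank $s\geq1$. We must show that $d(\cG)\leq s-1$. This is clear for $\cG=\cO_X$ and for $\cG=\cE$. Otherwise the image of $\cG$ in $T_X$ has rank $s$ or $s-1$, and the same degree as $\cG$. If that rank is at most three, apply Theorem 2. If it is four, then $s=4$ and $d(\cG)\leq4$. Equality would split the Atiyah extension outside codimension two, hence everywhere.

Now let $\cG\subset\cU$ be a nonzero subsheaf. Its image in $L$ has degree at most one. If $\cG\cap\cV\neq0$, then $d(\cG)\leq-1+1=0$. If $\cG\cap\cV=0$, then $\cG$ has rank one, and $d(\cG)=1$ would split (\ref{ext}). The claim follows.

\medskip
By Proposition \ref{flat}, $\cU\cong\cO_X^{\oplus6}$. So (\ref{ext}) gives six sections which generate $L$. They are linearly independent, because $H^0(\cV)=0$ by Claim 7. Let $f:X\to\PP^5$ be the morphism they define. Its image is nondegenerate and $L^4=2$, so $f$ is birational onto an irreducible quadric $Q'$.

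Every prime divisor $D$ of $X$ has $L^3\cdot D=2d(D)>0$, so $f$ contracts no divisor. If $Q'$ were singular, projection from a singular point would give a nonzero map $\cO(1)\to T_{Q'}$ on the smooth locus. This would induce a nonzero map $L\to T_X$, against Theorem 2. So $Q'$ is smooth. A birational morphism onto a smooth variety which contracts no divisor is an isomorphism. Hence $X\cong Q^4$.
\epf

\end{document}
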